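\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{xspace}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\heading}[1]{\medskip\noindent{\bf #1.\ }}
\newcommand{\ATSP}{\textsc{ATSP}\xspace}
\newcommand{\DirHam}{\textsc{Directed Hamiltonicity}\xspace}
\newcommand{\Ohstar}{\mathcal{O}^*}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\outt}{\mathsf{out}}
\newcommand{\Solve}{\mathsf{Solve}}
\DeclareMathOperator{\outdeg}{outdeg}
\DeclareMathOperator{\opt}{opt}

\title{Simple Algorithms for the Asymmetric Travelling Salesman Problem in Sparse Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Asymmetric Travelling Salesman Problem} (\ATSP) asks for a lightest Hamiltonian cycle in a weighted digraph. For digraphs with $n$ vertices and average outdegree at most $d$, Kowalik and Majewski [IPEC 2020] solved it in time $\Ohstar(2^{0.441(d-1)n})$ and polynomial space. Their proof balances a branching algorithm, which calls Eppstein's algorithm for cubic graphs, against an enumeration analysed with the Bregman--Minc inequality.

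We give a short, self-contained proof of the stronger bound $\Ohstar((4/3)^{(d-1)n})$, where $4/3<2^{0.416}$. It uses one branching rule and a minimum spanning tree computation.

We also give a short proof of their other main result, an exponential space algorithm with running time $\Ohstar(\tau(d)^{n/2})$ for an explicit function $\tau(d)\le d$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of \ATSP consists of a digraph $G$ with $n$ vertices and $m$ edges, together with weights $w\colon E(G)\to\mathbb{Z}$. A solution is a Hamiltonian cycle of least total weight. If we only ask whether a Hamiltonian cycle exists, we get \DirHam.

The classical bounds for \ATSP are $\Ohstar(2^n)$ time with exponential space~\cite{Bellman,HeldKarp}, and $4^{n+o(n)}$ time with polynomial space~\cite{GurevichShelah}. Here $\Ohstar$ hides factors polynomial in the input size.

\paragraph{Undirected graphs.}
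Two techniques that we use come from undirected graphs of small degree. Eppstein~\cite{Eppstein} finds an optimal tour in a cubic graph in time $\Ohstar(2^{n/3})$. He branches until the undecided edges form disjoint 4-cycles, and then computes a minimum spanning tree. Gebauer~\cite{Gebauer} handles maximum degree four in time $\Ohstar(3^{n/2})$, by listing possible halves of the tour and pairing them up.

\paragraph{Directed sparse graphs: earlier results.}
Kowalik and Majewski~\cite{KM} studied digraphs of average outdegree at most $d$, that is, with $m\le dn$. Their first main theorem~\cite[Theorem~1.1]{KM} gives a polynomial space algorithm for \ATSP with running time
\begin{equation}
\label{eq:km}
\Ohstar\bigl(2^{\alpha(d-1)n}\bigr),\qquad
\alpha=\tfrac{7}{12}-\tfrac{1}{12(\log_23-1)}=0.4408\ldots
\end{equation}
The proof combines two algorithms. One is a recursive procedure with seven cases, which follows the effects of each choice along alternating walks and finally calls Eppstein's algorithm. The other lists all cycle covers, whose number is bounded by the Bregman--Minc inequality~\cite{Bregman}. An optimization over outdegree sequences shows that one of the two always meets~\eqref{eq:km}. Their second main theorem, restated as Theorem~\ref{thm:exp} below, extends Gebauer's method to average outdegree.

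Much has changed in 2026. Koana and Kumabe~\cite{KK} broke the $2^n$ barrier for \DirHam, and subexponential algorithms followed~\cite{ELSX,KKN}. The latter rest on the recent manuscripts of OpenAI and Anthropic refuting the Exponential Time Hypothesis. That approach also reaches weighted versions of the problem; see~\cite[Section~5.2]{KKN} and the introduction of~\cite{HM}. Accordingly, we claim no record running time. Our aim is to prove the theorems of~\cite{KM} as simply as possible and from first principles.

\paragraph{Directed sparse graphs: main results.}
Our first algorithm builds a cycle cover as a perfect matching in a bipartite graph. Choosing an edge discards the competing edges at \emph{both} of its ends. If we branch at a suitable vertex of \emph{small} degree, on either side of the graph, these discarded edges already pay for the branching. No further effects have to be followed, and no second algorithm is needed.

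\begin{theorem}
\label{thm:poly}
There is a deterministic polynomial space algorithm that solves \ATSP on digraphs with $n$ vertices and $m\ge n$ edges in time $\Ohstar((4/3)^{m-n})$.
\end{theorem}

Since $m-n\le(d-1)n$ and $\log_2(4/3)<0.416<\alpha$, this implies~\eqref{eq:km} for every $d\ge1$.

For the second theorem, Kowalik and Majewski cut the tour into two paths of equal length with balanced sums of outdegrees, and they count such paths by repeatedly transforming a search tree. We let the lengths differ and balance the \emph{products} of outdegrees instead. The count then reduces to the fact that probabilities of disjoint events add up to at most one.

\begin{theorem}[{\cite[Theorem~1.2]{KM}}]
\label{thm:exp}
Let $d\ge1$, $q=\lfloor d\rfloor$ and $\tau(d)=q^{q+1-d}(q+1)^{d-q}$. There is a deterministic algorithm that solves \ATSP on digraphs with $m\le dn$ using $\Ohstar(\tau(d)^{n/2})$ time and space.
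\end{theorem}

Here $\tau(d)\le d$ by the weighted AM--GM inequality. Table~\ref{tab:bounds} compares the bounds.

\begin{table}[ht]
\centering
\begin{tabular}{llccl}
\toprule
Algorithm & Time & $d=2$ & $d=3$ & Space\\
\midrule
listing cycle covers, integer $d$~\cite{KM} & $(d!)^{n/d}$ & $1.42^n$ & $1.82^n$ & polynomial\\
branching and listing~\cite{KM} & $2^{\alpha(d-1)n}$ & $1.36^n$ & $1.85^n$ & polynomial\\
Theorem~\ref{thm:poly} & $(4/3)^{(d-1)n}$ & $1.34^n$ & $1.78^n$ & polynomial\\
\midrule
\cite{KM} and Theorem~\ref{thm:exp} & $\tau(d)^{n/2}$ & $1.42^n$ & $1.74^n$ & exponential\\
\bottomrule
\end{tabular}
\caption{\label{tab:bounds}The bounds of~\cite{KM} and of this paper, up to polynomial factors.}
\end{table}

\paragraph{Which ideas are borrowed?}
The bipartite reformulation is standard, and the plan of branching until all degrees equal two is that of~\cite{KM}. The resulting base case (Lemma~\ref{lem:regular}) is Eppstein's argument~\cite{Eppstein}, in the directed form sketched in~\cite[Section~3.1]{KM}; we prove it in full. Merging cycles along a spanning tree goes back to Gilmore and Gomory~\cite{GG}.

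The measure and the estimates behind our branching rule come from work on determinants and permanents of $n\times n$ zero-one matrices with $n+k$ ones. Shitov~\cite{Shitov} bounded the determinant by $3^{k/4}$ with a short induction, and Araujo, Balogh and Wang~\cite{ABW} improved this to $2^{k/3}$. Identity~\eqref{eq:drop} below and the expansion at a vertex of small degree both appear in~\cite{ABW}. Our observation is that this expansion, stopped at 2-regular graphs and combined with Eppstein's base case, is all that~\eqref{eq:km} requires.

The second algorithm keeps the outline of~\cite{Gebauer,KM}. Its counting argument is the one underlying Kraft's inequality and Knuth's estimator for search trees~\cite{Knuth}.

\section{Polynomial space algorithm}
\label{sec:poly}

Here we prove Theorem~\ref{thm:poly}. We first define a measure of progress, then treat the case in which all degrees equal two, and finally reduce everything to that case.

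\subsection{Preliminaries}

Throughout the paper, $n\ge2$ and $G$ has no loops or parallel edges: loops can be deleted, and among parallel edges it suffices to keep a lightest one. We also assume that all outdegrees are positive, since otherwise there is no Hamiltonian cycle. In particular, $m\ge n$.

Let $B$ be the bipartite graph with vertices $v^\outt,v^\inn$ for each $v\in V(G)$ and an edge $u^\outt v^\inn$ for each $(u,v)\in E(G)$. We identify the edges of $B$ with those of $G$. Perfect matchings of $B$ are then the \emph{cycle covers} of $G$, that is, the unions of disjoint directed cycles covering $V(G)$.

For a matching $F$ of $B$, let $\opt(F)$ be the least weight of a Hamiltonian cycle of $G$ containing $F$, with $\min\emptyset=\infty$. We want $\opt(\emptyset)$. Let $B_F$ be obtained from $B$ by deleting the vertices covered by $F$. The cycle covers containing $F$ are exactly the unions of $F$ with a perfect matching of $B_F$. Our measure is the number of edges that such a perfect matching would leave unused:
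\[
k(F)=|E(B_F)|-\tfrac12|V(B_F)|.
\]
Thus $k(\emptyset)=m-n$, and $k(F)<0$ implies $\opt(F)=\infty$. Adding an edge $xy$ of $B_F$ to $F$ deletes two vertices and $\deg x+\deg y-1$ edges, where degrees are taken in $B_F$. Hence
\begin{equation}
\label{eq:drop}
k(F\cup\{xy\})=k(F)-(\deg x+\deg y-2).
\end{equation}

\subsection{Spanning tree subroutine}

We count the graph with no vertices as 2-regular.

\begin{lemma}[after Eppstein~\cite{Eppstein}]
\label{lem:regular}
If $B_F$ is 2-regular, then $\opt(F)$ can be computed in time $\Ohstar(2^{k(F)/3})$ and polynomial space.
\end{lemma}

\begin{proof}
The graph $B_F$ has $2k(F)$ vertices and consists of disjoint even cycles, each with exactly two perfect matchings. At most $k(F)/3$ of these cycles have length six or more. We try all ways of adding a perfect matching of each such cycle to $F$; there are at most $2^{k(F)/3}$ of them. It remains to compute $\opt(F)$ in polynomial time when $B_F$ consists of 4-cycles $Q_1,\dots,Q_r$.

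Let $C$ be the cycle cover formed by $F$ and a lightest perfect matching $\{(a_i,b_i),(a_i',b_i')\}$ of each $Q_i$. \emph{Switching} $Q_i$ replaces these two edges by $(a_i,b_i')$ and $(a_i',b_i)$, and increases the weight by some $c_i\ge0$. For $S\subseteq\{1,\dots,r\}$, let $C_S$ be the result of switching all $Q_i$ with $i\in S$. These are all the cycle covers containing $F$, and $w(C_S)=w(C)+\sum_{i\in S}c_i$.

Form a multigraph $K$ whose vertices are the cycles of $C$ and whose edges are $1,\dots,r$. Edge $i$ has cost $c_i$ and joins the cycle through $(a_i,b_i)$ to the cycle through $(a_i',b_i')$; it may be a loop.
\begin{itemize}
\item \emph{If $C_S$ is a Hamiltonian cycle, then $S$ contains a spanning tree of $K$.} Indeed, $C_S$ visits all cycles of $C$, and it can step from one to another only if an edge of $S$ joins them.
\item \emph{If $S$ is a spanning tree of $K$, then $C_S$ is a Hamiltonian cycle.} Perform the switches one at a time. By induction, the cycles of the current cover correspond to the components of the forest of edges used so far: the next edge $i$ joins two components, so $(a_i,b_i)$ and $(a_i',b_i')$ lie on different current cycles, and switching $Q_i$ merges these two cycles.
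\end{itemize}
So $\opt(F)=\infty$ if $K$ is disconnected. Otherwise, as all $c_i$ are nonnegative, $\opt(F)=w(C_S)$ for a minimum spanning tree $S$ of $K$.
\end{proof}

\subsection{General algorithm}

The next lemma tells us where to branch. Call a vertex $x$ of an undirected graph \emph{good} if
\[
\sum_{y\in N(x)}(3/4)^{\deg x+\deg y-2}\le1,
\]
where $N(x)$ is the set of neighbours of $x$.

\begin{lemma}
\label{lem:good}
Every simple graph that is not 2-regular has a good vertex.
\end{lemma}

\begin{proof}
A vertex of degree at most one is good, so suppose that all degrees are at least two. Among the vertices of degree at least three, choose $x$ with the least degree $s$. If $x$ has a neighbour of degree two, then that neighbour is good, because its sum is at most
\[
(3/4)^3+(3/4)^2=63/64.
\]
Otherwise all neighbours of $x$ have degree at least $s$. Then $x$ is good, because its sum is at most
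\[
s\,(3/4)^{2s-2}\le3\,(3/4)^4=243/256.
\]
The last inequality holds since raising $s$ by one multiplies the left side by $\frac{s+1}{s}\cdot\frac9{16}<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We run $\Solve(\emptyset)$, where $\Solve$ is the following procedure.

\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}
$\Solve(F)$:
\begin{itemize}
\item[$(a)$] If $k(F)<0$, return $\infty$.
\item[$(b)$] If $B_F$ is 2-regular, return $\opt(F)$, computed by Lemma~\ref{lem:regular}.
\item[$(c)$] Otherwise, pick a good vertex $x$ of $B_F$ and return the minimum of $\Solve(F\cup\{xy\})$ over the neighbours $y$ of $x$ in $B_F$.
\end{itemize}
\end{minipage}}
\end{center}

The vertex $x$ exists by Lemma~\ref{lem:good}. Each recursive call adds an edge to the matching $F$, so the recursion has depth at most $n$ and the space is polynomial. Every Hamiltonian cycle containing $F$ uses an edge of $B_F$ at $x$, so by induction $\Solve(F)$ returns $\opt(F)$. A cycle attaining this value is found in step $(b)$ and can be returned with it.

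\heading{Time complexity analysis}
Give the call $\Solve(F)$ the potential $\Phi(F)=(4/3)^{k(F)}$. By~\eqref{eq:drop}, the condition that $x$ is good says exactly that
\[
\sum_{y\in N(x)}\Phi(F\cup\{xy\})\le\Phi(F).
\]
Hence, on each of the at most $n+1$ levels of the recursion, the potentials add up to at most $\Phi(\emptyset)=(4/3)^{m-n}$.

A call that stops at $(a)$ is not the root, and we charge its polynomial cost to its parent, which has at most $n$ children. Every other call has $k(F)\ge0$. Since $2^{1/3}<4/3$, it spends time $\Ohstar(\Phi(F))$ outside its recursive calls. Summing over all levels gives $\Ohstar((4/3)^{m-n})$.
\end{proof}

\section{Exponential space algorithm}
\label{sec:exp}

We now turn to Theorem~\ref{thm:exp}. Put $\Pi=\prod_{v\in V(G)}\outdeg(v)$. For a simple directed path $P$ with at least one edge, let $\pi(P)$ be the product of the outdegrees of its inner vertices. Call $P$ \emph{thin} if $\pi(P)\le\sqrt{\Pi}$. In particular, a single edge is thin. We need two facts.

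\begin{lemma}
\label{lem:split}
Every Hamiltonian cycle of $G$ is a concatenation of two thin paths.
\end{lemma}

\begin{lemma}
\label{lem:list}
All thin paths of $G$ can be listed in time $\Ohstar(\sqrt{\Pi})$.
\end{lemma}

We deduce the theorem first and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
List the thin paths. Store them in a balanced search tree under the key (first vertex, last vertex, set of inner vertices), keeping a lightest path for each key. Then, for every thin path $P$, say from $u$ to $v$, look up the key $(v,u,V(G)\setminus V(P))$. Any path found closes $P$ to a Hamiltonian cycle. By Lemma~\ref{lem:split}, if $G$ has a Hamiltonian cycle, then an optimal one is obtained in this way. By Lemma~\ref{lem:list}, the time and space are $\Ohstar(\sqrt{\Pi})$.

It remains to bound $\Pi$. Bernoulli's inequality $1+t/q\le(1+1/q)^t$ holds for every integer $t$, of either sign. For $t=\outdeg(v)-q$ it reads $\outdeg(v)\le q\,(1+1/q)^{\outdeg(v)-q}$. Multiplying over all $v$ gives
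\[
\Pi\le q^n(1+1/q)^{m-qn}\le q^n(1+1/q)^{(d-q)n}=\tau(d)^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Let the cycle be $v_0,v_1,\dots,v_n=v_0$. Take the largest $j\in\{1,\dots,n-1\}$ for which $v_0,\dots,v_j$ is thin. If $j=n-1$, the remaining path $v_j,\dots,v_n$ is a single edge. Otherwise $\prod_{i=1}^{j}\outdeg(v_i)>\sqrt{\Pi}$ by the choice of $j$, and hence $\prod_{i=j+1}^{n-1}\outdeg(v_i)<\sqrt{\Pi}$. In both cases the remaining path is thin.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
Fix an edge $e$ and a length $\ell\in\{1,\dots,n-1\}$. Consider the walk that traverses $e$ and then makes $\ell-1$ steps, each to a uniformly random out-neighbour. It equals a given thin path $P$ of length $\ell$ starting with $e$ with probability $1/\pi(P)\ge1/\sqrt{\Pi}$. These events are disjoint, so there are at most $\sqrt{\Pi}$ such paths, and at most $mn\sqrt{\Pi}$ thin paths in total.

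Every prefix of a thin path with at least one edge is thin. So a depth-first search that starts from each edge, and extends a path only while it stays simple and thin, lists all thin paths in polynomial time per path.
\end{proof}

\end{document}
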